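\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lab}{lab}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\tree}{\mathsf{T}}
\newcommand{\up}{^{\uparrow}}

\title{Relational Width of First-Order Reducts of Finitely Bounded Homogeneous Structures with Bounded Strict Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A template of bounded strict width is solved by local consistency, but the amount of consistency given by the definition grows with the strict width. Wrona showed that over a homogeneous graph the amount really needed depends only on the graph, and asked what happens over an arbitrary finitely bounded homogeneous structure. The bounds known so far assume more about that structure, or require canonical polymorphisms.

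We give a bound without such assumptions. Let $\sB$ be a homogeneous structure with relations of arity at most $k$, where $k\geq 2$, and with forbidden substructures of size at most $\ell$. Then every first-order reduct of $\sB$ with bounded strict width has relational width $(2k,\max(3k,\ell))$. If $\sB$ is transitive and does not have the strict order property, the bound improves to $(k,\max(k+1,\ell))$. The second statement contains Wrona's theorem on homogeneous graphs and the theorem of Nagy and Pinsker on structures of finite duality, and extends both from expansions to all reducts.
\end{abstract}

\section{Introduction}

In the constraint satisfaction problem $\csp(\sA)$ of a relational structure $\sA$, called the template, we are given finitely many constraints built from the relations of $\sA$ and have to decide whether some assignment satisfies them all. For finite templates the problem is in P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Bodirsky and Pinsker conjectured the same for first-order reducts of finitely bounded homogeneous structures. This class contains many templates from temporal and spatial reasoning, where the standard algorithm is to establish local consistency.

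The consistency that a template requires is measured by a pair of numbers, its relational width. Finite templates solvable by local consistency were characterized by Barto and Kozik~\cite{BK}, and Barto~\cite{Barto} proved that relational width $(2,3)$ suffices for all of them. Neither result has a known analogue for the infinite templates above. What is available is an algebraic description of bounded \emph{strict} width~\cite{BD}, the property that partial solutions of sufficiently consistent instances always extend to solutions. This led Wrona to the following question.

\begin{question}[{\cite[Question~2]{W1}}]\label{q:main}
How much consistency is needed for a reduct of a finitely bounded homogeneous structure that has bounded strict width?
\end{question}

Let the ground structure $\sB$ have arities at most $k$ and forbidden substructures of size at most $\ell$. Wrona~\cite{W1} obtained relational width $(2,\max(3,\ell))$ for first-order expansions of homogeneous graphs and showed that it cannot be lowered. In~\cite{W2} he proved the same for liberal binary cores, which have no forbidden substructures of sizes $3$ to $6$. Nagy and Pinsker~\cite{NP} obtained $(k,\max(k+1,\ell))$ for expansions of $k$-neoliberal structures of finite duality. These are in particular $(k-1)$-transitive and are described by finitely many forbidden homomorphisms. Over such structures, bounded strict width was later relaxed to the existence of quasi J\'onsson polymorphisms~\cite{NPW}, following~\cite{W3}. In another direction, Mottet, Nagy, Pinsker and Wrona~\cite{MNPW} proved the bound $(2k,\max(3k,\ell))$ for reducts of any $\sB$ that have canonical pseudo-WNU polymorphisms of all arities $\geq3$. Bounded strict width does not imply that hypothesis, as $(\mathbb{Q};<)$ shows. Recently, Dorochko and Wrona~\cite{DW} bounded the width of expansions of model-complete cores that define no balanced implications. To our knowledge, it was open whether bounded strict width alone gives any bound depending only on $\sB$.

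\subsection{Our results}

\begin{flushleft}
\textbf{Main result.} \textit{Let $\sB$ be an $\ell$-bounded homogeneous structure with relations of arity at most $k$, where $k\geq2$, and let $\sA$ be a first-order reduct of $\sB$ with bounded strict width. Then $\sA$ has relational width $(2k,\max(3k,\ell))$. If $\sB$ is transitive and does not have the strict order property, then $\sA$ has relational width $(k,\max(k+1,\ell))$.}
\end{flushleft}

The first bound covers every template in Question~\ref{q:main}. It depends neither on the strict width of $\sA$ nor on the arities of its relations, and $\sA$ need not be a core. Thus one minimality algorithm solves all templates of bounded strict width over $\sB$. The second bound contains the main theorem of~\cite{W1} and the width bound of~\cite{NP}, and it applies to all transitive structures with free amalgamation. We do not know whether it holds for every $\sB$. Our result does not subsume~\cite{W3,NPW}, whose algebraic hypotheses are weaker.

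The papers~\cite{W1,W2,NP} shrink an instance step by step after excluding certain definable implications. We proceed differently. We replace the instance by a much larger one whose small parts map to trees of constraints, and such that any solution of it selects a consistent system of orbits for the original instance. This plays the role of the sparse incomparability lemma in~\cite{FV}. It is built by the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, iterated as in the work of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}. We then show that the large instance is consistent to any prescribed degree, so that strict width solves it. The main step is that two local solutions can be joined across a long sequence of separators. Here we use connectivity along walks of variables, as in~\cite{BK}, and the argument of J\'onsson's lemma~\cite{Jonsson}. Related connectivity phenomena for finite reflexive digraphs appear in~\cite{MZ}.

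\subsection{Outline of the paper}

Sections~\ref{sect:prelim} and~\ref{sect:cons} fix the terminology. Section~\ref{sect:trees} studies trees of constraints, and Section~\ref{sect:complexes} introduces the large instance. Section~\ref{sect:low} solves that instance and derives the main result. The longer proofs are given in full in the appendices.

\section{Preliminaries}\label{sect:prelim}

We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Structures and orbits}

Throughout, $k\geq2$, and $\sB$ is a countable structure with domain $A$ over a finite relational signature with arities at most $k$. We assume that $\sB$ is \emph{homogeneous}: isomorphisms between its finite substructures extend to automorphisms. We also assume that it is \emph{$\ell$-bounded}: a finite structure embeds into $\sB$ whenever all its substructures with at most $\ell$ elements do. A \emph{first-order reduct} of $\sB$ is a finite-signature structure on $A$ whose relations are first-order definable in $\sB$.

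Orbits are always orbits of $\Aut(\sB)$. There are finitely many orbits of tuples of each length, and the definable relations are the unions of orbits. The structure $\sB$ is \emph{transitive} if $A$ is one orbit. It has the \emph{strict order property} if there are a definable transitive relation $e$ on some $A^d$ and tuples $a,b$ in the same orbit with $(a,b)\in e$ and $(b,a)\notin e$. For our structures this is equivalent to the existence of a definable partial order on tuples with an infinite chain.

\subsection{The universal-algebraic approach}

Let $\sA$ be a first-order reduct of $\sB$. A \emph{polymorphism} is a homomorphism from a finite power of $\sA$ to $\sA$. A relation is \emph{invariant} if it is preserved by all polymorphisms, applied componentwise. Relations with a primitive positive definition in $\sA$ are invariant. Automorphisms of $\sB$ are polymorphisms, so there are finitely many invariant relations of each arity.

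An operation $f$ is \emph{near-unanimous on} $F\subseteq A$ if $f(a,\dots,a,b,a,\dots,a)=a$ for all $a,b\in F$ and every position of $b$.

\section{Consistency and Minimality}\label{sect:cons}

An \emph{instance} consists of a finite set $V$ of variables and finitely many \emph{constraints} $C\subseteq A^{s(C)}$, where $s(C)\subseteq V$ is the \emph{scope} of $C$. A \emph{solution} is a map $V\to A$ whose restriction to each $s(C)$ is in $C$. The instance is \emph{non-trivial} if no constraint is empty.

\begin{definition}
An instance is \emph{$(i,j)$-minimal} if every set of at most $j$ variables lies in a scope, and any two constraints have the same projection to each set of at most $i$ variables common to their scopes. The template $\sA$ has \emph{relational width $(i,j)$} if every non-trivial $(i,j)$-minimal instance with invariant constraints has a solution.
\end{definition}

The minimality algorithm turns an instance of $\csp(\sA)$ into an equivalent $(i,j)$-minimal instance with invariant constraints in polynomial time. It therefore decides $\csp(\sA)$ when $\sA$ has relational width $(i,j)$. The template has \emph{strict width $n$} if, for some $j$, every partial solution of an $(n,j)$-minimal instance extends to a solution. It has \emph{bounded strict width} if this holds for some $n\geq2$. We use this notion only through the following result.

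\begin{theorem}[\cite{BD}; see {\cite[Theorem~2.7]{NP}}]\label{thm:BD}
Let $n\geq2$. An $\omega$-categorical structure has strict width $n$ if and only if, for every finite subset $F$ of its domain, it has an $(n+1)$-ary polymorphism that is near-unanimous on $F$.
\end{theorem}

From now on $\sA$ has strict width $n$. We fix a non-trivial instance $\mathcal I$ with invariant constraints, and a number $\kappa$, according to one of two cases.
\begin{itemize}
\item[(A)] $\mathcal I$ is $(2k,\max(3k,\ell))$-minimal, and $\kappa=2k$.
\item[(B)] $\mathcal I$ is $(k,\max(k+1,\ell))$-minimal, $\sB$ is transitive and does not have the strict order property, and $\kappa=k$.
\end{itemize}
Our goal is to solve $\mathcal I$. The numbers chosen in the proof may depend on $\sA$, $\sB$ and $\mathcal I$ without further mention.

A \emph{face} is a set of at most $k$ variables, possibly empty. For every face $\sigma$ we add to $\mathcal I$ the common projection of the constraints to $\sigma$, and call this constraint $\sigma$ as well. This preserves minimality. The next observation is standard, compare~\cite{W1,MNPW,NP}.

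\begin{observation}\label{obs:orbits}
Suppose that an orbit $g(\sigma)\subseteq A^\sigma$ is chosen for each face $\sigma$, and that every constraint $C$ contains some $t_C$ with $t_C|_\sigma\in g(\sigma)$ for all faces $\sigma\subseteq s(C)$. Then $\mathcal I$ has a solution.
\end{observation}

\begin{proof}
Let an atomic formula hold on a tuple of variables if it holds in the orbit chosen for the set of these variables. This interprets the relation symbols on $V$, and it interprets equality as a relation $\approx$. On each $s(C)$ these relations are the preimages under $t_C$ of the relations of $\sB$ and of equality. Any $k+1$ variables lie in a scope, so $\approx$ is an equivalence compatible with the relations. Any $\ell$ variables lie in a scope, so $V/{\approx}$ embeds into $\sB$. The resulting map $V\to A$ satisfies on $s(C)$ the same atomic formulas as $t_C$. By homogeneity its restriction is in the orbit of $t_C$, and hence in $C$.
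\end{proof}

\section{Trees of Constraints}\label{sect:trees}

\subsection{Labels}

A long chain of constraints may transmit information, for instance the class of a definable equivalence relation. We first give names to such information.

For $x,y\in V$ let $R_x$ and $R_{xy}$ be the unary and binary projections of $\mathcal I$, where $R_{xx}$ is equality on $R_x$. A \emph{label} is a non-empty set $W\subseteq V$. Consider the graph whose vertices are the pairs $(x,a)$ with $x\in W$ and $a\in R_x$, and in which $(x,a)$ is adjacent to $(y,b)$ if $(a,b)\in R_{xy}$. Let $Q_W$ be its set of components, and let $[x,a]_W$ be the component of $(x,a)$. We identify $Q_{\{x\}}$ with $R_x$. For $W\subseteq W'$ there is a \emph{natural map} $Q_W\to Q_{W'}$.

\begin{lemma}\label{lem:sorts}
\begin{enumerate}
\item For $x\in W$, the map $a\mapsto[x,a]_W$ is onto $Q_W$ and has an invariant kernel. The induced action of the polymorphisms on $Q_W$ does not depend on $x$ and commutes with the natural maps.
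\item Let $x\in W$ and $y\in W'$. The bipartite graph between $Q_W$ and $Q_{W'}$ with the edges $([x,a]_W,[y,b]_{W'})$, $(a,b)\in R_{xy}$, has as its components the fibres of the natural maps to $Q_{W\cup W'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal I$ is $(2,3)$-minimal, $R_{xz}\subseteq R_{xy}\circ R_{yz}$ for all $x,y,z$. Hence composing the binary projections along a closed walk of variables gives a reflexive invariant relation. For closed walks in $W$ starting at $x$, these relations form a directed family under concatenation. Their union is the kernel in Item~1, which is therefore invariant. The other claims of Item~1 hold because $R_{xy}$ is invariant and projects onto $R_x$ and $R_y$.

In Item~2, both ends of an edge lie in the same fibre. Conversely, let $x'\in W$, $y'\in W'$ and $(a,b)\in R_{x'y'}$, where $x'=y'$ is allowed. Then $(a,b)\in R_{x'x}\circ R_{xy}\circ R_{yy'}$, so $([x',a]_W,[y',b]_{W'})$ is an edge. Thus every walk in the graph defining $Q_{W\cup W'}$ gives a walk in the bipartite graph.
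\end{proof}

A \emph{labelled set} is a finite set of \emph{points}. Each point $p$ has a label $\lab(p)$ and, for each $W\supseteq\lab(p)$, an associated point $p^W$ with label $W$. We require $p^{\lab(p)}=p$ and $(p^W)^{W'}=p^{W'}$. A \emph{morphism} is a map that preserves labels and the operations $p\mapsto p^W$. A subset is \emph{closed} if it is closed under these operations. An \emph{assignment} gives each point $p$ a value in $Q_{\lab(p)}$. The assignments on a set of bounded size form a bounded number of orbits.

For $\sigma\subseteq V$ let $\sigma\up$ be the set of labels that meet $\sigma$, and put $C\up=s(C)\up$. These are labelled sets in the obvious way. Each $t\in C$ gives an assignment on $C\up$, sending $W$ to $[x,t(x)]_W$ for any $x\in W\cap s(C)$. These assignments form an invariant set $\widehat C$. If $\sigma\subseteq s(C)\cap s(C')$ and $|\sigma|\leq\kappa$, then $\widehat C$ and $\widehat{C'}$ have the same restriction to $\sigma\up$.

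In each argument below, $f$ denotes an $(n+1)$-ary polymorphism that is near-unanimous on the finitely many values to which it is applied. It exists by Theorem~\ref{thm:BD}, applied to representatives of these values. Given assignments $a=c_0,c_1,\dots,c_r=b$, their \emph{sliding chain} is the sequence
\[
f(\underbrace{b,\dots,b}_{t-1},c_j,a,\dots,a),\qquad t\in[n+1],\ 0\leq j\leq r,
\]
in the lexicographic order of $(t,j)$. It leads from $a$ to $b$, and all its members agree with $a$ wherever $a$ and $b$ agree. The next lemma is classical for near-unanimity algebras; the first item is from~\cite{BP}.

\begin{lemma}\label{lem:nu}
Let $R$ be an invariant set of assignments on a finite set of points.
\begin{enumerate}
\item A partial assignment extends to a member of $R$ if all its restrictions to at most $n$ points do.
\item The invariant equivalence relations (\emph{congruences}) on $R$ form a distributive lattice.
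\end{enumerate}
\end{lemma}

\begin{proof}
For Item~1, use induction on the size of the domain. Choose $n+1$ of its points and, for each of them, a member of $R$ that is correct at all other points of the domain. Then apply $f$. For Item~2, let $(a,b)\in\alpha\wedge(\beta\vee\gamma)$ and take a chain of $\beta$-steps and $\gamma$-steps from $a$ to $b$. Its sliding chain has steps of the same kinds and stays in the $\alpha$-class of $a$.
\end{proof}

\subsection{Trees and moves}

A \emph{tree of constraints} $\tree$ is a finite tree in which each node $v$ carries a constraint $C_v$, and each edge $vw$ carries a set $\sigma\subseteq s(C_v)\cap s(C_w)$ with $|\sigma|\leq\kappa$. It is \emph{narrow} if all these sets are faces. Its points are the pairs $(v,W)$ with $W\in C_v\up$, where $(v,W)$ and $(w,W)$ are identified if the edge $vw$ carries $\sigma$ and $W\in\sigma\up$. These common points form the \emph{separator} of the edge. A \emph{solution} of $\tree$ is an assignment whose restriction to each node $v$ is in $\widehat{C_v}$. Every member of $\widehat{C_v}$ extends to a solution. Two solutions that agree on a separator can be \emph{spliced}, by using one on each side of the edge.

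A \emph{$W$-move} is a pair of solutions that agree at every point whose label is not a subset of $W$. Let $\tree_t(C)$ be the tree of depth $t$ whose root carries $C$, and in which each node $v$ of depth less than $t$ has one child for every constraint $C'$ and every $\sigma\subseteq s(C_v)\cap s(C')$ with $|\sigma|\leq\kappa$. The restrictions of the $W$-moves of $\tree_t(C)$ to the root form an invariant subset of $\widehat C\times\widehat C$ that contains the diagonal. It decreases with $t$, so it is eventually constant. We call the limit $E^W_C$.

A $W$-move of $\tree_{t+1}(C)$ restricts to $W$-moves of the subtrees at the children of the root. Consequently, $E^W_C$ and $E^W_{C'}$ have the same restriction to $\sigma\up$ whenever $\sigma\subseteq s(C)\cap s(C')$ and $|\sigma|\leq\kappa$. In particular, for $U\in C\up$ the restriction $E^W_U\subseteq Q_U^2$ of $E^W_C$ to the point $U$ does not depend on $C$: compare two constraints through a face with at most two variables, both from $U$.

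An \emph{$E^W$-solution} of a tree is a pair of assignments whose restriction to each node $v$ is in $E^W_{C_v}$. It is a $W$-move, and we also view it as a single map with pairs as values. Every member of $E^W_{C_v}$ extends to an $E^W$-solution, and $E^W$-solutions can be spliced.

The first lemma says that moves connect all values that are not told apart by the natural maps.

\begin{lemma}\label{lem:connect}
There is $r_0$ with the following property. Let $U$ be a label and $\mathcal U$ a set of labels containing $U$ as a subset. Suppose that $u,v\in Q_U$ have the same image in $Q_W$ for all $W\in\mathcal U$. Then there are $u=u_0,u_1,\dots,u_r=v$ with $r\leq r_0$ such that each $(u_{j-1},u_j)$ is in $E^{W_j}_U$ for some $W_j\supseteq U$ with $W_j\notin\mathcal U$.
\end{lemma}

The next lemma is the only place where cases (A) and (B) are treated differently.

\begin{lemma}\label{lem:return}
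Let two nodes of a narrow tree carry the same constraint $C$, and let $e$ be the binary relation on $E^W_C$ that the $E^W$-solutions induce between them. If $e$ is transitive, then it is reflexive.
\end{lemma}

Together with Ramsey's theorem, it allows us to make a solution constant on many points while keeping a few values fixed.

\begin{lemma}\label{lem:recurrence}
For all $m,M$ there is $L$ with the following property. Let $\tree$ be a narrow tree, $W$ a label, $K$ a set of at most $m$ points, and $p_1,\dots,p_L$ points with a common label, not necessarily distinct. Then there are $J\subseteq[L]$ of size $M$ and $j\in J$ such that, for every $E^W$-solution $s$, some $E^W$-solution $s'$ agrees with $s$ on $K$ and satisfies $s'(p_i)=s(p_j)$ for all $i\in J$.
\end{lemma}

\section{Locally Tree-like Complexes}\label{sect:complexes}

We now describe the large instance. A \emph{complex} $X$ is a labelled set with a set of \emph{cells} $(C,c)$, where $C$ is a constraint, called the \emph{type} of the cell, and $c\colon C\up\to X$ is a morphism. Every point must lie in the image of a cell. If $(C,c)$ is a cell and $\sigma\subseteq s(C)$ is a face, then $(\sigma,c|_{\sigma\up})$ must be a cell too. Cells whose type is a face are \emph{face cells}. A \emph{homomorphism} of complexes is a morphism that sends cells to cells of the same type.

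For $S\subseteq X$ and a cell $(C,c)$, the \emph{trace} of the cell on $S$ is the set $K=c^{-1}(S)$ of labels. An assignment $h$ on $S$ is a \emph{partial solution} if $h\circ c|_K\in\widehat C|_K$ for every cell, where $K$ is its trace. For $S=X$ it is a \emph{solution}.

Let $\rho$ bound the number of orbits in $A^\sigma$ for all faces $\sigma$.

\begin{definition}
A complex is \emph{representative} if for every colouring of its face cells with $\rho$ colours one can choose a colour $g(\sigma)$ for each face $\sigma$ so that the following holds. Every constraint $C$ has a cell $(C,c)$ such that $(\sigma,c|_{\sigma\up})$ has colour $g(\sigma)$ for all faces $\sigma\subseteq s(C)$.
\end{definition}

\begin{observation}\label{obs:representative}
If a representative complex has a solution, then so does $\mathcal I$.
\end{observation}

\begin{proof}
Let $h$ be a solution. For each cell $(C,c)$, the map $x\mapsto h(c(\{x\}))$ is in $C$. Colour each face cell by the orbit of this map and apply Observation~\ref{obs:orbits}.
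\end{proof}

For a set $K$ of labels, consider the constraints $C$ with $K\subseteq C\up$. Let $\sim_K$ be the least equivalence on them such that $C\sim_K C'$ whenever $K\subseteq\sigma\up$ for some face $\sigma\subseteq s(C)\cap s(C')$. If $C\sim_K C'$, then $\widehat C|_K=\widehat{C'}|_K$, and $C\sim_{K'}C'$ for all $K'\subseteq K$. All constraints are equivalent under $\sim_\emptyset$.

\begin{definition}
A \emph{chart} on $S\subseteq X$ is a label-preserving map $\varphi$ from $S$ to the points of a narrow tree with the following property. For each cell $(C,c)$ with trace $K$ on $S$, there is a node $v$ such that $C_v\sim_K C$ and $\varphi(c(W))=(v,W)$ for all $W\in K$.
\end{definition}

Charts need not be injective. They restrict to subsets and pull back along homomorphisms.

\begin{proposition}\label{prop:ramsey}
For every $N\geq1$ there is a representative complex in which every set of fewer than $N$ points has a chart.
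\end{proposition}

\section{Constraint Languages with Low Relational Width}\label{sect:low}

In the next two subsections, $X$ is a complex, $T$ is a labelled set, and $\pi\colon T\to X$ is a morphism. \emph{The numbers in our statements do not depend on $X$, $T$ or $\pi$.}

\subsection{Crossing from One Local Solution to Another}

Let $S\subseteq T$ be closed. Choose a chart $\varphi$ on $\pi(S)$, a label $W$, an $E^W$-solution $(s_0,s_1)$ of the tree of $\varphi$, and a map $\varepsilon$ from the points of $S$ with label $W$ to $\{0,1\}$. These data define a \emph{basic assignment} on $S$:
\[
h(p)=\begin{cases}
s_{\varepsilon(p^W)}(\varphi\pi(p))&\text{if }\lab(p)\subseteq W,\\
s_0(\varphi\pi(p))=s_1(\varphi\pi(p))&\text{otherwise.}
\end{cases}
\]
Let $H(S)$ consist of all results of applying polymorphisms to basic assignments. Different arguments may come from different charts.

\begin{observation}\label{obs:H}
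The set $H(S)$ is invariant, it is non-empty if $\pi(S)$ has a chart, and $H(S)|_{S'}\subseteq H(S')$ for closed $S'\subseteq S$. Moreover, each $h\in H(S)$ satisfies the following.
\begin{enumerate}
\item $h(p^{W'})$ is the natural image of $h(p)$, for all $p\in S$ and $W'\supseteq\lab(p)$.
\item If $\pi$ is injective on $S$, then $h\circ\pi^{-1}$ is a partial solution on $\pi(S)$.
\end{enumerate}
\end{observation}

\begin{proof}
The first sentence follows from the definitions. Polymorphisms preserve both items, so let $h$ be basic. For Item~1, the points $\pi(p)$ and $\pi(p^{W'})$ lie in one cell, so $\varphi$ sends them to one node. The same $s_i$ gives the value of $h$ at both: either $W'\subseteq W$ and $(p^{W'})^W=p^W$, or $s_0$ and $s_1$ agree at the second point. For Item~2, consider the points $p\in S$ with $\lab(p)\subseteq W$ that lie over a given cell. By injectivity they all have the same $p^W$. So on the trace of the cell, $h$ is given by a single $s_i$ at the node provided by the chart.
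\end{proof}

The next lemma is the central step. The set $S$ in it can be arbitrarily large.

\begin{lemma}\label{lem:crossing}
For every $m$ there is $L$ with the following property. Let $Z,Y_1,\dots,Y_L\subseteq S$ be closed sets with $|Y_i|\leq m$ and $Y_i\cap Y_j=Z$ for $i\neq j$. If $a,b\in H(S)$ agree on $Z$, then there are $a=h_0,h_1,\dots,h_L=b$ in $H(S)$ such that $h_{i-1}$ and $h_i$ agree on $Y_i$ for all $i\in[L]$.
\end{lemma}

The proof removes one point $p_i$ from each $Y_i\setminus Z$ and uses induction. If two assignments agree at many $p_i$, then near-unanimity hides the changes at these points. Lemmas~\ref{lem:connect} and~\ref{lem:recurrence} reduce the general case to this one.

\subsection{Trees of Bags}

For closed $Y\subseteq T$ and $q\geq0$, let $G_q(Y)$ be the set of assignments on $Y$ that extend to a member of $H(Y\cup S)$ for every closed $S\subseteq T$ with $|S|\leq q$. This is an invariant subset of $H(Y)$. It decreases with $q$, and $G_q(Y)|_{Y'}\subseteq G_q(Y')$ for closed $Y'\subseteq Y$.

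A \emph{tree of bags} is a finite tree whose nodes $x$ carry closed sets $Y_x\subseteq T$, such that the nodes whose bags contain any given point form a subtree. An assignment on the union of the bags is \emph{$q$-good} if its restriction to each $Y_x$ is in $G_q(Y_x)$.

\begin{proposition}\label{prop:bags}
For all $j,z,q$ there is $q'$ with the following property. Let $Z\subseteq T$ be closed with $|Z|\leq z$. Consider a tree of bags in which every bag contains $Z$ and has at most $j$ other points. Then every member of $G_{q'}(Z)$ extends to a $q$-good assignment.
\end{proposition}

The induction hypothesis for $j-1$ lets us extend an assignment through one layer of the tree, at the price of lowering $q$. After a bounded number of layers we recover the loss by crossing to a fresh assignment with Lemma~\ref{lem:crossing}.

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Let $\sB$ be an $\ell$-bounded homogeneous structure with relations of arity at most $k$, where $k\geq2$. Let $\sA$ be a first-order reduct of $\sB$ with bounded strict width.
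\begin{enumerate}
\item $\sA$ has relational width $(2k,\max(3k,\ell))$.
\item If $\sB$ is transitive and does not have the strict order property, then $\sA$ has relational width $(k,\max(k+1,\ell))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We solve the instance $\mathcal I$ fixed in Section~\ref{sect:cons}. Put $m=(n+1)2^{|V|}$, so that any $n+1$ points lie in a closed set of size at most $m$. Take $q'$ from Proposition~\ref{prop:bags} for $j=m$ and $z=q=0$. Take $X$ from Proposition~\ref{prop:ramsey} for $N=q'+1$. By Observation~\ref{obs:representative} it suffices to solve $X$.

Let $Y,Y'$ range over the closed subsets of $X$ of size at most $m$. Let $F_0(Y)$ be the set of partial solutions on $Y$. Let $F_{t+1}(Y)$ consist of those $a\in F_0(Y)$ that, for every $Y'$, agree on $Y\cap Y'$ with some member of $F_t(Y')$.

We claim that $F_t(Y)\neq\emptyset$. Form a tree of depth $t$ whose root carries $Y$, and in which each node of depth less than $t$ has a child carrying $Y'$ for every $Y'$. Take disjoint copies of the sets at the nodes, and identify copies of the same point at adjacent nodes. This gives a labelled set $T$, a tree of bags, and a morphism $\pi\colon T\to X$ that is injective on each bag. All sets of at most $q'$ points of $X$ have charts, so the empty assignment is in $G_{q'}(\emptyset)$. Proposition~\ref{prop:bags} gives a $0$-good assignment. By Observation~\ref{obs:H} it is a partial solution on each bag, so its restriction to the root is in $F_t(Y)$.

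The sets $F_t(Y)$ are invariant and decrease with $t$. Hence they stabilize at non-empty invariant sets $F(Y)$, and $F(Y)$ and $F(Y')$ have the same restriction to $Y\cap Y'$.

We finish by the usual argument for near-unanimity operations~\cite{FV,JCC}. Call an assignment \emph{admissible} if its restriction to any set of at most $n$ points extends to a member of $F(Y)$ for some, equivalently every, $Y$ containing that set. We show by induction on $|D|$ that an admissible assignment $a$ on $D$ has an admissible extension to any further point $p$. For $|D|\leq n$, take $Y\supseteq D\cup\{p\}$. Otherwise choose distinct $p_1,\dots,p_{n+1}\in D$, and values $b_i$ at $p$ that admissibly extend the restrictions of $a$ to $D\setminus\{p_i\}$. For every $D'\subseteq D$ with $|D'|<n$, choose $Y\supseteq D'\cup\{p\}$ and $t_i\in F(Y)$ that agree with $a$ on $D'\setminus\{p_i\}$ and have $t_i(p)=b_i$. Use one $f$ for all these choices. Then $f(t_1,\dots,t_{n+1})\in F(Y)$ agrees with $a$ on $D'$ and has the value $f(b_1,\dots,b_{n+1})$ at $p$. So this value extends $a$ admissibly.

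Thus $X$ has an admissible assignment. By Lemma~\ref{lem:nu}(1), applied to each $\widehat C$, it is a solution.
\end{proof}

\begin{corollary}\label{cor:examples}
First-order reducts of $\sB$ with bounded strict width have relational width $(k,\max(k+1,\ell))$ in each of the following cases.
\begin{enumerate}
\item $\sB$ is transitive and its finite substructures form a free amalgamation class.
\item $\sB$ is a countably infinite homogeneous graph, and $k=2$.
\item $\sB$ is transitive, its relations are the orbits of $k$-tuples, and it has finite duality. The last condition means that for some $b$, a finite structure maps homomorphically to $\sB$ whenever its substructures with at most $b$ elements do.
\end{enumerate}
\end{corollary}

Item~2 gives the bound of~\cite{W1}, which is shown there to be optimal, for all reducts. Item~3 contains the bound of~\cite{NP}, and it requires neither $(k-1)$-transitivity nor the absence of algebraicity assumed there.

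\section{Summary and Future Work}

Bounded strict width forces relational width $(2k,\max(3k,\ell))$ over every finitely bounded homogeneous structure. Over transitive structures without the strict order property it forces $(k,\max(k+1,\ell))$.

Two problems remain. The first is whether the smaller bound always holds. Our proof needs the additional hypotheses only for Lemma~\ref{lem:return}. The second is whether bounded width alone implies the larger bound. Proposition~\ref{prop:ramsey} makes no use of near-unanimity, so it is available for that problem too, but Lemma~\ref{lem:crossing} and Proposition~\ref{prop:bags} would have to be replaced.

\begin{thebibliography}{99}
\small
\bibitem{BP} K.~Baker and A.~Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.
\bibitem{Barto} L.~Barto. The collapse of the bounded width hierarchy. \emph{J. Logic Comput.} 26, 2016.
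\bibitem{BK} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM} 61, 2014.
\bibitem{BD} M.~Bodirsky and V.~Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{J. Comput. Syst. Sci.} 79, 2013.
\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.
\bibitem{DW} L.~Dorochko and M.~Wrona. Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard. arXiv:2601.22691, 2026.
\bibitem{FV} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28, 1998.
\bibitem{HJ} A.~Hales and R.~Jewett. Regularity and positional games. \emph{Trans. Amer. Math. Soc.} 106, 1963.
\bibitem{HO} I.~Hodkinson and M.~Otto. Finite conformal hypergraph covers and Gaifman cliques in finite structures. \emph{Bull. Symbolic Logic} 9, 2003.
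\bibitem{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. All those Ramsey classes. \emph{Adv. Math.} 356, 2019.
\bibitem{JCC} P.~Jeavons, D.~Cohen and M.~Cooper. Constraints, consistency and closure. \emph{Artif. Intell.} 101, 1998.
\bibitem{Jonsson} B.~J\'onsson. Algebras whose congruence lattices are distributive. \emph{Math. Scand.} 21, 1967.
\bibitem{KP} A.~K\"undgen and M.~Pelsmajer. Nonrepetitive colorings of graphs of bounded tree-width. \emph{Discrete Math.} 308, 2008.
\bibitem{LW} A.~Lachlan and R.~Woodrow. Countable ultrahomogeneous undirected graphs. \emph{Trans. Amer. Math. Soc.} 262, 1980.
\bibitem{MZ} M.~Mar\'oti and L.~Z\'adori. Reflexive digraphs with near unanimity polymorphisms. \emph{Discrete Math.} 312, 2012.
\bibitem{MNPW} A.~Mottet, T.~Nagy, M.~Pinsker and M.~Wrona. Collapsing the bounded width hierarchy for infinite-domain CSPs: when symmetries are enough. arXiv:2102.07531.
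\bibitem{NP} T.~Nagy and M.~Pinsker. Strict width for constraint satisfaction problems over homogeneous structures of finite duality. arXiv:2402.09951, 2024.
\bibitem{NPW} T.~Nagy, M.~Pinsker and M.~Wrona. New sufficient algebraic conditions for local consistency over homogeneous structures of finite duality. arXiv:2502.02090, 2025.
\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. The partite construction and Ramsey set systems. \emph{Discrete Math.} 75, 1989.
\bibitem{W1} M.~Wrona. Relational width of first-order expansions of homogeneous graphs with bounded strict width. STACS 2020. arXiv:2001.06676.
\bibitem{W2} M.~Wrona. On the relational width of first-order expansions of finitely bounded homogeneous binary cores with bounded strict width. LICS 2020. arXiv:2005.04145.
\bibitem{W3} M.~Wrona. Quasi directed J\'onsson operations imply bounded width (for fo-expansions of symmetric binary cores with free amalgamation). arXiv:2402.16540, 2024.
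\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:connect}}

There are finitely many orbits of pairs $(u,v)$ and finitely many choices of $U$ and $\mathcal U$. So it suffices to find a sequence of any length.

Choose $C$ with $U\in C\up$. Let $\tree=\tree_t(C)$, with $t$ so large that for every $W$ all $W$-moves restrict to members of $E^W_C$ at the root. Let $p$ be the point of the root with label $U$. We work with congruences on the set of solutions of $\tree$. For a point $p'$, let $\eta_{p'}$ be agreement at $p'$. The $W$-moves form the congruence $\mu_W=\bigwedge_{\lab(p')\not\subseteq W}\eta_{p'}$. Choose solutions $s,s'$ with $s(p)=u$ and $s'(p)=v$. It suffices to prove that $(s,s')$ lies in
\[
\Theta=\eta_p\vee\bigvee\{\mu_W : W\supseteq U,\ W\notin\mathcal U\},
\]
since the values at $p$ along a connecting chain then give the sequence.

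Suppose it does not. By Zorn's lemma, take a congruence $\theta\supseteq\Theta$ that is maximal subject to omitting $(s,s')$. It is meet-irreducible and is not the full relation. By Lemma~\ref{lem:nu}(2), whenever $\theta$ contains a finite meet of congruences, it contains one of them.

Let $W\supseteq U$ be maximal with $\eta_{p^W}\subseteq\theta$. For $W\in\mathcal U$ the solutions $s,s'$ agree at $p^W$, so our $W$ is not in $\mathcal U$. Hence $\mu_W\subseteq\theta$, and $\eta_{p'}\subseteq\theta$ for some $p'$ with $\lab(p')\not\subseteq W$.

Let $v_0,\dots,v_m$ be the path from the root to a node containing $p'$. By splicing, two solutions that agree on the separator of $v_{i-1}v_i$ are related by $\eta_p\vee\eta_{p'}\subseteq\theta$. So this separator has a point $p_i$ with $\eta_{p_i}\subseteq\theta$. Put $p_{m+1}=p'$.

Suppose that $p^W$ is a point of $v_{i-1}$, as is the case for $i=1$. The point $p_i$ also belongs to $v_{i-1}$, and the solutions of $\tree$ restrict onto $\widehat{C_{v_{i-1}}}$. By Lemma~\ref{lem:sorts}(2),
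\[
\eta_{p^{W\cup\lab(p_i)}}=\eta_{p^W}\vee\eta_{p_i}\subseteq\theta .
\]
Maximality of $W$ gives $\lab(p_i)\subseteq W$, and hence $p_i^W=p^W$. For $i\leq m$ it follows that $p^W$ is a point of $v_i$. Continuing up to $i=m+1$, we get $\lab(p')\subseteq W$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:return}}

\paragraph{Case (A).} Here we do not need transitivity of $e$. For $|\sigma|\leq2k$, let $E_\sigma$ be the common restriction to $\sigma\up$ of the sets $E^W_{C'}$ with $\sigma\subseteq s(C')$. Let the path between the two nodes carry the constraints $C=C_0,\dots,C_m=C$ and the faces $\sigma_1,\dots,\sigma_m$. We may assume $m\geq1$.

Fix $t_0\in E^W_C$. For $i<m$ we find $t_i\in E^W_{C_i}$ and $u_i\in E_{\sigma_{i+1}\cup\sigma_m}$ such that $u_i$ agrees with $t_i$ on $\sigma_{i+1}\up$ and with $t_0$ on $\sigma_m\up$. Let $u_0$ be the restriction of $t_0$. Given $u_{i-1}$, extend it to some $w\in E^W_{C'}$, where the scope of $C'$ contains the set $\sigma_i\cup\sigma_{i+1}\cup\sigma_m$ of size at most $3k$. Let $u_i$ be the restriction of $w$, and let $t_i$ extend the restriction of $w$ to $(\sigma_i\cup\sigma_{i+1})\up$. Then $t_{i-1}$ and $t_i$ agree on $\sigma_i\up$. At the end, $u_{m-1}$ shows that $t_{m-1}$ and $t_0$ agree on $\sigma_m\up$. So $t_0,\dots,t_{m-1},t_0$ is an $E^W$-solution of the path, and it extends to the tree.

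\paragraph{Case (B).} View the members of $E^W_C$ as tuples with entries in the sets $Q_U$. Each $Q_U$ is a quotient of $A$ by a definable equivalence, and so it is a single orbit. By lifting to representatives, the absence of the strict order property gives the following.
\begin{itemize}
\item[($*$)] If a transitive relation on such tuples is preserved by $\Aut(\sB)$ and contains a pair $(a,b)$ of tuples from one orbit, then it contains $(b,a)$.
\end{itemize}
Let $R=\{a : (a,a)\in e\}$, an invariant set. Every $a\in E^W_C$ starts an infinite $e$-path, and two members of that path lie in one orbit. By ($*$), $(a,c)\in e$ for some $c\in R$. In the same way, $(b,a)\in e$ for some $b\in R$. If $e$ is symmetric on $R$, then $(c,b)\in e$, and so $(a,a)\in e$. It remains to prove this symmetry.

We work on $R$, where $e$ is an invariant preorder. For a set $I$ of coordinates, let $\eta_I$ be agreement on $I$, and let $e_I$ be the transitive closure of $e\cup\eta_I$. It is an invariant preorder. For a single coordinate $i$, the relation $e_{\{i\}}$ is the preimage of a preorder on some $Q_U$, so it is symmetric by ($*$).

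Assume that $e_I$ is symmetric, and let $(b,a)\in e$. There is a chain of $e$-steps and $\eta_I$-steps from $a$ to $b$. Its sliding chain has steps of the same kinds and lies in one class of the congruence $e_{\{i\}}$. Let $(c,c')$ be an $\eta_I$-step of this sliding chain. There is a chain of $e$-steps and $\eta_{\{i\}}$-steps from $c$ to $c'$, and its sliding chain consists of $e$-steps and $\eta_{I\cup\{i\}}$-steps. Hence $(a,b)\in e_{I\cup\{i\}}$, which shows that $e_{I\cup\{i\}}$ is symmetric. When $I$ contains all coordinates, $e_I=e$. \qed

\section{Proof of Lemma~\ref{lem:recurrence}}

We may split a node into several nodes with the same constraint, joined by edges along which all their points are identified. This changes neither the points nor the $E^W$-solutions, so Lemma~\ref{lem:return} remains valid. We may thus assume that all degrees are at most three and that each $p_i$ is a point of a leaf of its own. Also mark one node containing each point of $K$.

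Starting from a leaf, walk along the tree, always towards the side with more of the $L$ special leaves. We obtain a path from which at least $\log_2L-2$ branches containing special leaves depart. Each marked node is closest to one node of the path, and these at most $m$ nodes cut the path into at most $m+1$ pieces. Take a piece with the most branches. After renumbering, it contains nodes $v_1,\dots,v_N$ in this order, where the branch at $v_i$ contains the leaf of $p_i$. No marked node lies on this piece or in a branch leaving it, and $N$ tends to infinity with $L$.

Colour each pair $i<i'<N$ by the constraint at $v_i$ and by the three relations that the $E^W$-solutions induce between $v_i$ and, respectively, $p_i$, $v_{i'}$ and $v_N$. These relations are invariant, so the number of colours is bounded. For large $L$, Ramsey's theorem gives a monochromatic set of size $M+2$. Let $J$ consist of its first $M$ elements, and let $j$ be the first one. By splicing, the common relation $e$ between $v_i$ and $v_{i'}$ satisfies $e\circ e=e$. By Lemma~\ref{lem:return} it is reflexive.

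Given $s$, let $t$ be its restriction to $v_j$. Keep $s$ before $v_j$ and from $v_N$ on, and put $t$ at each $v_i$ with $i\in J$. Since $e$ is reflexive, we can fill in the path between these nodes. All of them have the same relation to $v_N$, so we can fill in the path from the last one to $v_N$. They also have the same relation to their points $p_i$, so we can fill in their branches with the value $s(p_j)$ at $p_i$. Extend arbitrarily to the other branches. The values at the marked nodes have not changed. \qed

\section{Proof of Proposition~\ref{prop:ramsey}}

The construction and the splitting argument at its end follow~\cite{NR,HN}. We give the details because cells may overlap in sets that are not cells. We denote a cell by its map. Call a complex \emph{coherent} if $C\sim_K C'$ whenever two cells of types $C$ and $C'$ agree on a set $K$ of labels.

\paragraph{One amalgamation.} Let $\pi\colon P\to X$ be a homomorphism of complexes, and let $d$ be a face cell of $X$ of type $\sigma$. Assume that the set $\Delta$ of cells $\delta$ of $P$ of type $\sigma$ with $\pi\circ\delta=d$ is non-empty. Call a point \emph{inner} if it lies over the image of $d$, and \emph{outer} otherwise.

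A \emph{line} $\Lambda$ in $\Delta^M$ is given by a non-empty set of \emph{active} coordinates and a letter $\delta_j\in\Delta$ for each other coordinate $j$. Its members are the words obtained by putting one arbitrary letter in all active coordinates. By the Hales--Jewett theorem~\cite{HJ} we can choose $M$ so that every colouring of $\Delta^M$ with $\rho$ colours has a monochromatic line.

For outer $p\in P$ put $e_\Lambda(p)=(\Lambda,p)$. For inner $p$, let $e_\Lambda(p)$ be the $M$-tuple with $p$ in the active coordinates and $\delta_j(\lab(p))$ in each other coordinate $j$. Let $P'$ be the union of the sets $e_\Lambda(P)$ over all lines. Give $e_\Lambda(p)$ the label of $p$ and put $e_\Lambda(p)^W=e_\Lambda(p^W)$. This is well defined, since on tuples it is the coordinatewise operation. The cells of $P'$ are the maps $e_\Lambda\circ c$ for the cells $c$ of $P$, with the same types. Each $e_\Lambda$ is an injective homomorphism, and $\pi'(e_\Lambda(p))=\pi(p)$ defines a homomorphism $\pi'\colon P'\to X$. Different copies of $P$ share only inner points.

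Every word in $\Delta^M$ defines a cell of $P'$ coordinatewise, and the words on $\Lambda$ give the cells $e_\Lambda\circ\delta$ with $\delta\in\Delta$. So every colouring of the face cells of $P'$ with $\rho$ colours is constant on $e_\Lambda\circ\Delta$ for some $\Lambda$.

\medskip\noindent\textbf{Claim 1.} \emph{Let $P$ be coherent, and let $c'$ be a cell of $P'$ of type $C'$ with $c'(K)\subseteq e_\Lambda(P)$. Then $P$ has a cell $c$ of some type $C\sim_K C'$ such that $e_\Lambda\circ c$ agrees with $c'$ on $K$. Consequently, $P'$ is coherent.}

\smallskip
Write $c'=e_{\Lambda'}\circ c_1$. If $\Lambda'=\Lambda$, take $c=c_1$. Otherwise the points of $c'(K)$ are inner. Let $j$ be active for $\Lambda$, so that the $j$-th coordinate inverts $e_\Lambda$ on these points. If $j$ is active for $\Lambda'$, take $c=c_1$ again. If not, let $c\in\Delta$ be the letter of $\Lambda'$ at $j$. Then $e_\Lambda\circ c$ agrees with $c'$ on $K$. Reading this equality at an active coordinate of $\Lambda'$ shows that $c_1$ agrees on $K$ with a member of $\Delta$. Coherence of $P$ gives $\sigma\sim_K C'$, as required.

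If now $c'$ agrees on $K$ with a cell $e_\Lambda\circ c_2$, then $c$ and $c_2$ agree on $K$. Coherence of $P$ therefore implies coherence of $P'$.

\medskip\noindent\textbf{Claim 2.} \emph{Let $X$ and $P$ be coherent. Suppose that all sets of fewer than $N$ points of $X$, and all sets of at most $N$ points of $P$, have charts. Then every set $S$ of at most $N$ points of $P'$ has a chart.}

\smallskip
If $S\subseteq e_\Lambda(P)$ for some $\Lambda$, then a chart on $e_\Lambda^{-1}(S)$ gives a chart on $S$, by Claim~1.

If all points of $S$ are inner, map $S$ by labels to the tree with a single node carrying $\sigma$. Let $c$ be a cell of type $C$ with trace $K$ on $S$. Then $\pi'\circ c$ agrees with $d$ on $K$, so $C\sim_K\sigma$ by coherence of $X$. Thus the map is a chart.

In the remaining case $S$ contains an outer point of some $e_\Lambda(P)$ and is not contained in $e_\Lambda(P)$. Let $S_1=S\cap e_\Lambda(P)$, and let $S_2$ be $S$ without the outer points of $e_\Lambda(P)$. Both are proper subsets of $S$, their union is $S$, and their common points are inner. Every cell of $P'$ meets $S$ within $S_1$ or within $S_2$.

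Choose charts $\varphi_i$ on $\pi'(S_i)$ for $i=1,2$, and let $K_i$ be the trace of $d$ on $\pi'(S_i)$. The tree of $\varphi_i$ has a node for $d$, whose constraint is $\sim_{K_i}$-equivalent to $\sigma$. By attaching a path that witnesses this equivalence, we get a node $v_i$ carrying $\sigma$ such that $\varphi_i(d(W))=(v_i,W)$ for all $W\in K_i$. Join $v_1$ and $v_2$ by an edge carrying $\sigma$. The maps $\varphi_i\circ\pi'$ now agree on $S_1\cap S_2$, and their union is a chart on $S$.

\paragraph{One round.} Given a complex $X$, let $P_0$ contain, for each cell of $X$ of type $C$, a separate copy of $C\up$ with its cell of type $C$ and the face cells of that cell. There is an obvious homomorphism $P_0\to X$. The complex $P_0$ is coherent, and it has a chart to a tree whose edges carry the empty face. Starting from $P_0$, perform one amalgamation for each face cell of $X$ in turn, and call the result $X^*$. It is coherent by Claim~1.

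Consider a colouring of the face cells of $X^*$ with $\rho$ colours. Going back through the amalgamations and choosing a monochromatic line in each, we find a copy of $P_0$ in which the colour of a face cell depends only on its image in $X$. This induces a colouring of the face cells of $X$, and each cell of $X$ lifts to a cell of $X^*$ with the same colours on its faces. So $X^*$ is representative if $X$ is.

\paragraph{Iteration.} Let $X_0$ be the set of all labels, with the inclusion of $C\up$ as the only cell of type $C$, for each $C$. It is representative. Put $X_{N+1}=X_N^*$. All $X_N$ with $N\geq1$ are coherent and representative. The empty set has a chart in $X_1$. By Claim~2 and induction, every set of fewer than $N$ points of $X_N$ has a chart. \qed

\section{Proof of Lemma~\ref{lem:crossing}}

For $J=\{i_1<\dots<i_r\}\subseteq[L]$, write $g\rightsquigarrow_J g'$ if there is a sequence in $H(S)$ from $g$ to $g'$ with $r$ steps, of which the $j$-th preserves the values on $Y_{i_j}$. Since steps may be trivial, enlarging $J$ preserves this relation. Sequences for consecutive sets of indices can be concatenated. We have to show $a\rightsquigarrow_{[L]}b$.

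We use induction on a bound for the sizes of the sets $Y_i\setminus Z$. If some $Y_i$ equals $Z$, there is nothing to prove. Otherwise choose $p_i\in Y_i\setminus Z$ with an inclusion-minimal label. Then $Y_i\setminus\{p_i\}$ is closed. Let $L'$ be the number that the induction hypothesis gives for these smaller sets.

\paragraph{Step 1.} \emph{If $g,g'\in H(S)$ agree on $Z$ and at $p_i$ for all $i$ in a set $J$ of size $(n+1)L'$, then $g\rightsquigarrow_J g'$.}

Split $J$ into $n+1$ consecutive blocks of size $L'$. For the $t$-th block, the induction hypothesis gives a sequence from $g$ to $g'$ whose steps preserve the values on the sets $Y_i\setminus\{p_i\}$. Replace each member $\gamma$ of it by $f(g',\dots,g',\gamma,g,\dots,g)$, with $\gamma$ in position $t$ and the same $f$ for all blocks. All new members agree with $g$ at every $p_i$ with $i\in J$. So the new steps preserve the values on the sets $Y_i$, and the $n+1$ new sequences concatenate to one from $g$ to $g'$.

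\medskip
In the next two steps we shrink an index set $J\subseteq\{2,\dots,L-1\}$. The number of shrinkings is bounded in terms of $m$. Each uses the pigeonhole principle or Lemma~\ref{lem:recurrence}, and leaves as many indices as we wish if there were enough before. This determines a suitable $L$.

\paragraph{Step 2.} We make $a$ and $b$ constant on the points $p_i$. First shrink $J$ so that all $p_i$ with $i\in J$ have the same label $U$, the same set $\mathcal U=\{W\supseteq U : p_i^W\in Z\}$, and the same point $p_i^W$ for each $W\in\mathcal U$. For $W\supseteq U$ outside $\mathcal U$, the points $p_i^W\in Y_i\setminus Z$ are pairwise distinct.

Choose basic assignments $g_1,\dots,g_o$ on $S$ whose restrictions to $Y_1$ represent each orbit of such restrictions once. The number $o$ is bounded in terms of $m$. Automorphisms are polymorphisms, so $a$ agrees on $Y_1$ with $F(g_1,\dots,g_o)$ for some polymorphism $F$.

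Treat the $g_j$ in turn. Let $g_j$ be given by $\varphi$, $W$, $s$ and $\varepsilon$. Apply Lemma~\ref{lem:recurrence} to $K=\varphi\pi(Y_1)$ and the points $\varphi\pi(p_i)$ with $i\in J$, shrinking $J$ and replacing $s$ by $s'$. If $U\subseteq W$, shrink $J$ once more so that $\varepsilon(p_i^W)$ is constant. The resulting basic assignment $g_j'$ agrees with $g_j$ on $Y_1$ and is constant on $\{p_i : i\in J\}$.

Thus $a'=F(g_1',\dots,g_o')$ agrees with $a$ on $Y_1$ and has a constant value $u$ on these points. In the same way we find $b'\in H(S)$ that agrees with $b$ on $Y_L$ and has a constant value $v$ on them. It remains to show $a'\rightsquigarrow_J b'$.

\paragraph{Step 3.} The assignments $a'$ and $b'$ agree on $Z$. By Observation~\ref{obs:H}(1), $u$ and $v$ have the same image in $Q_W$ for each $W\in\mathcal U$. Take $u_0,\dots,u_r$ and $W_1,\dots,W_r$ from Lemma~\ref{lem:connect}. Since $H(S)$ is non-empty, there is a chart $\varphi$ on $\pi(S)$. Every member of $E^{W_j}_U$ occurs at any given point with label $U$ in some $E^{W_j}$-solution. So after $r$ more applications of Lemma~\ref{lem:recurrence}, we have $E^{W_j}$-solutions $s^j$ with the value $(u_{j-1},u_j)$ at $\varphi\pi(p_i)$ for all $i\in J$.

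Put $R=(n+1)r$, and choose consecutive blocks $J_0,\dots,J_R\subseteq J$ of size $(n+1)L'$. Number the pairs $(t,j)\in[n+1]\times[r]$ lexicographically by $\nu=1,\dots,R$. For the pair $(t,j)$ with number $\nu$, let $\gamma_\nu$ be a basic assignment given by $\varphi$, $W_j$ and $s^j$, with $\varepsilon(p_i^{W_j})=0$ for $i\in J_{\nu-1}$ and $\varepsilon(p_i^{W_j})=1$ for $i\in J_\nu$. This is possible because these points are distinct. Using one $f$ for all $\nu$, put
\[
h_\nu=f(\underbrace{b',\dots,b'}_{t-1},\gamma_\nu,a',\dots,a'),\qquad h_0=a',\qquad h_{R+1}=b'.
\]
All these assignments agree on $Z$. At $p_i$, the assignment $h_\nu$ has the value $f(v,\dots,v,u_{j-1},u,\dots,u)$ for $i\in J_{\nu-1}$, and the value $f(v,\dots,v,u_j,u,\dots,u)$ for $i\in J_\nu$. These are consecutive members of the sliding chain of $u_0,\dots,u_r$. Hence, for $0\leq\nu\leq R$, the assignments $h_\nu$ and $h_{\nu+1}$ agree at $p_i$ for all $i\in J_\nu$. Step~1 gives $h_\nu\rightsquigarrow_{J_\nu}h_{\nu+1}$, and we concatenate. \qed

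\section{Proof of Proposition~\ref{prop:bags}}

We begin with a consequence of the finiteness of the number of orbits.
\begin{itemize}
\item[($\dagger$)] For all $y,q$ there is $q^*\geq q$ such that every closed $Y$ with $|Y|\leq y$ has a closed superset $Y^+$ with $|Y^+|\leq q^*$ and $H(Y^+)|_Y\subseteq G_q(Y)$.
\end{itemize}
Indeed, for each orbit of assignments outside $G_q(Y)$, add to $Y$ one closed set of size at most $q$ that witnesses this. For closed $Y'\subseteq Y$, every member of $G_{q^*}(Y')$ then extends to a member of $H(Y^+)$, and hence to one of $G_q(Y)$.

We use induction on $j$, always choosing $q'\geq q$. The case $j=0$ is trivial, so let $j\geq1$. Subdivide each edge by a node carrying the intersection of its two bags, and then delete all nodes with bag $Z$. The remaining components share only the points of $Z$ and can be treated separately. So we may assume that no bag equals $Z$ and that the bags of adjacent nodes are comparable. Choose a root.

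\paragraph{Regions.} We divide the tree into layers, in the spirit of~\cite{KP}. The root is a \emph{head}. For a head $x$, consider the subtree formed by $x$ and its descendants $x'$ with $Y_{x'}\cap Y_x\neq Z$. The children of these nodes that lie outside the subtree are the \emph{successors} of $x$, and they are again heads. The subtree together with the successors is the \emph{region} of $x$.

The bag of a successor is contained in the bag of its parent. So every bag in the region of $x$ has at most $j-1$ points outside $Y_x$. The heads form a rooted tree under the successor relation, and we call its levels \emph{generations}. The bags of a head and of a head below it intersect in $Z$. Assignments on regions can be combined whenever they agree on the bags of the heads that the regions share.

Let $Z'$ be the union of the bags of a head $x$ and of at most $n$ of its successors. Add $Z'$ to all bags of the region of $x$, and apply the induction hypothesis with $(n+1)(z+j)$ in place of $z$. For every $r$ we get $\bar r\geq r$ such that
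\begin{itemize}
\item[($\ddagger$)] every member of $G_{\bar r}(Z')$ extends to an $r$-good assignment on the region of $x$.
\end{itemize}
Write $r^{(i)}$ for the result of applying $r\mapsto\bar r$ $i$ times. By ($\ddagger$), every member of $G_{r^{(i)}}(Y_x)$ extends to an $r$-good assignment on the regions of $i$ generations, starting with $x$.

\paragraph{The numbers.} Take $L_0$ from Lemma~\ref{lem:crossing} for $m=z+j$, and put $L=nL_0$. Let $Q$ be given by ($\dagger$) for $y=(nL+1)(z+j)$ and $q^{(L+1)}$. Let $q'$ be given by ($\dagger$) for $y=z+j$ and $Q^{(L)}$.

Fix $a_0\in G_{q'}(Z)$. For every head $x$, it extends to a member of $G_{Q^{(L)}}(Y_x)\subseteq G_Q(Y_x)$. The proposition therefore follows by applying the next claim repeatedly, starting at the root. Generations are counted from $x$.

\medskip\noindent\textbf{Claim.} \emph{Let $x$ be a head, and let $a\in G_Q(Y_x)$ extend $a_0$. Then $a$ extends to a $q$-good assignment on the regions of generations $0,\dots,L-1$ whose restriction to $Y_w$ is in $G_Q(Y_w)$ for each head $w$ of generation $L$.}

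\smallskip
If generation $L$ is empty, this follows from $Q\geq q^{(L)}$. Otherwise extend $a_0$ to a member of $G_{Q^{(L)}}(Y_x)$, and then to a $Q$-good assignment $\beta$ on all these regions. We look for a $q$-good assignment that agrees with $a$ on $Y_x$ and with $\beta$ on the bags of all heads of generation $L$. These requirements are compatible, since they overlap only in $Z$. The $q$-good assignments form an invariant set. So by Lemma~\ref{lem:nu}(1) it suffices to meet the requirements for $x$ and at most $n$ heads of generation $L$.

Let $\mathcal T$ consist of the heads on the paths from $x$ to these chosen heads, and let $Y$ be the union of their bags. Then $|Y|\leq(nL+1)(z+j)$. Take $Y^+$ from ($\dagger$), so that
\[
|Y^+|\leq Q\qquad\text{and}\qquad H(Y^+)|_Y\subseteq G_{q^{(L+1)}}(Y).
\]
Extend $a$ to some $\alpha\in H(Y^+)$.

At most $n-1$ heads have more than one successor in $\mathcal T$. Hence among the generations $1,\dots,L$ there is a block of $L_0$ consecutive ones that contains no such head. Within this block, $\mathcal T$ is a disjoint union of paths. Let $x_1,\dots,x_{L_0}$ be one of them. Extend the restriction of $\beta$ to $Y_{x_{L_0}}$ to some $b\in H(Y^+)$. Both $\alpha$ and $b$ extend $a_0$, and the bags along the path pairwise intersect in $Z$. Lemma~\ref{lem:crossing} gives $\alpha=h_0,\dots,h_{L_0}=b$ in $H(Y^+)$ such that $h_{i-1}$ and $h_i$ agree on $Y_{x_i}$. Do this for each of the paths.

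Associate $\alpha$ with each head of $\mathcal T$ above the block, and $h_i$ with $x_i$ for $i<L_0$. For each of these heads, restrict the associated assignment to the union $Z'$ of its own bag and the bags of its successors in $\mathcal T$. The restriction is in $G_{q^{(L+1)}}(Z')$, so by ($\ddagger$) it extends to a $q^{(L)}$-good assignment on the region of the head. From each successor outside $\mathcal T$, continue to a $q$-good assignment on the remaining generations, of which there are at most $L$. From each $x_{L_0}$ downwards, use $\beta$.

These assignments agree on the bags of shared heads. Together they form a $q$-good assignment that agrees with $a$ on $Y_x$ and with $\beta$ on the bags of the chosen heads. \qed

\section{Proof of Corollary~\ref{cor:examples}}

Homogeneous graphs are transitive, so in all three cases we only have to exclude the strict order property. Suppose that $e$, $a$ and $b$ witness it.

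\paragraph{Items 1 and 2.} If the finite substructures of $\sB$ form a free amalgamation class, then every isomorphism between finite substructures extends to an automorphism of a finite substructure~\cite{HO}. By~\cite{LW}, a countably infinite homogeneous graph is, up to complementation, the random graph, a Henson graph, or a disjoint union of cliques of equal size. The first two have free amalgamation. In the third, every finite set lies in a finite homogeneous subgraph.

So in all these cases $a\mapsto b$ extends to an automorphism $\alpha$ of a finite substructure. By homogeneity, all pairs $(\alpha^i(a),\alpha^{i+1}(a))$ are in the orbit of $(a,b)$, and hence in $e$. Since $\alpha$ has finite order, $(b,a)\in e$, a contradiction.

\paragraph{Item 3.} Iterating an automorphism that sends $a$ to $b$ gives an infinite chain in the strict partial order $e\setminus e^{-1}$. By Ramsey's theorem it has a subchain $a_1,a_2,\dots$ in which all pairs $(a_i,a_j)$ with $i<j$ lie in one orbit $O$. Each coordinate is then either constant along the chain, or takes in each $a_i$ a value that occurs in no other $a_j$. Some coordinate is of the second kind.

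Arrange $M\geq3$ copies of $a_1$ in a cycle, sharing exactly the constant coordinates, and put the structure induced by $(a_1,a_2)$ on each consecutive pair. A substructure with fewer than $M$ elements misses the non-constant part of some copy, so it maps homomorphically to the chain. For large $M$, finite duality gives a homomorphism from the whole structure to $\sB$. The relations of $\sB$ are the orbits of $k$-tuples, so this homomorphism sends each consecutive pair to a member of $O$. We obtain a cycle in a strict partial order, a contradiction. \qed

\end{document}
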